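\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}

\numberwithin{equation}{section}
\begin{document}

\title[Kolmogorov equations with measurable drift]{Logarithmic Sobolev inequalities and hypercontractivity in nonautonomous Kolmogorov equations with measurable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47D07, 35K10, 35B40, 60E15, 60H10}
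\keywords{Nonautonomous PDEs, Ornstein-Uhlenbeck operators, measurable drift, logarithmic Sobolev inequality, hypercontractivity}

\begin{abstract}
We add an arbitrary bounded Borel vector field to the drift of a nonautonomous Ornstein-Uhlenbeck operator, or of any dissipative Kolmogorov operator with space independent diffusion. We prove that the evolution system of measures of the new operator satisfies a logarithmic Sobolev inequality, uniformly in time and in the dimension. Hypercontractivity and exponential convergence follow. No smallness, regularity or gradient structure is required. The inequality persists for perturbations that grow like a small multiple of $|x|/\log^2|x|$, and it can fail for a large multiple.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the effect of a rough perturbation of the drift on hypercontractivity and on convergence to equilibrium in backward problems
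\begin{equation}\label{cauchy}
\left\{\begin{array}{ll}
u_s(s,x)+\cL(s)u(s,x)=0, & s<t,\ x\in\R^n,\\[1mm]
u(t,x)=\varphi(x), & x\in\R^n,
\end{array}\right.
\end{equation}
where
\[
\cL(t)\varphi(x)=\frac12{\rm Tr}\big(B(t)B^*(t)\D^2\varphi(x)\big)+\langle b(t,x)+v(t,x),\D\varphi(x)\rangle .
\]
The data $B$ and $b$ are continuous, and $b$ is locally Lipschitz in $x$, locally uniformly in $t$. We assume that there are $\mu_0,\mu_1,\kappa>0$ such that for all $t,x,y$
\begin{equation}\label{diss}
\mu_0|x|\le|B(t)x|\le\mu_1|x|,\qquad \langle b(t,x)-b(t,y),x-y\rangle\le-\kappa|x-y|^2,
\end{equation}
and that $\sigma^2:=n+\sup_t|b(t,0)|^2$ is finite. Up to a linear change of variables, this includes all the Ornstein-Uhlenbeck operators of \cite{GL09}, see Remark \ref{rem:OU}. The perturbation $v:\R^{1+n}\to\R^n$ is only a Borel function, subject to
\begin{equation}\label{growth}
|v(t,x)|\le M+\eps\,\frac{|x|}{\log^2(e+|x|)},\qquad t\in\R,\ x\in\R^n .
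\end{equation}
The case $\eps=0$, with $M$ arbitrary, is already of interest.

Problem \eqref{cauchy} is associated with the stochastic equation
\begin{equation}\label{sde}
{\rm d}X_t=(b(t,X_t)+v(t,X_t))\dd t+B(t)\dd W_t .
\end{equation}
We denote by $\pi_{s,t}(x)$ the law at time $t$ of the solution with $X_s=x$, and we set $P_{s,t}\varphi(x)=\int\varphi\dd\pi_{s,t}(x)$. An evolution system of measures is a family of probability measures $\nu_t$ such that $\int P_{s,t}\varphi\dd\nu_s=\int\varphi\dd\nu_t$ for $s\le t$ and bounded $\varphi$. We shall see that exactly one such family is tight. The question is whether it satisfies the logarithmic Sobolev inequality
\begin{equation}\label{LSI}
\Ent_{\nu_t}(\varphi^2)\le K\int|\D\varphi|^2\dd\nu_t,\qquad t\in\R,\ \varphi\in C^1_b(\R^n),
\end{equation}
where $\Ent_\nu(g)=\int g\log\big(g/\!\int g\dd\nu\big)\dd\nu$.

If $v=0$ and $b$ is affine, the measures $\nu_t$ are Gaussian. Geissert and Lunardi \cite{GL09} used this fact, together with the method of Gross \cite{Gro75}, to prove that $P_{s,t}$ is hypercontractive; see \cite{BDF24,Bar26} for infinite dimensional versions. For $v=0$ and smooth nonlinear $b$, inequality \eqref{LSI} and its consequences were obtained by Angiuli, Lorenzi and Lunardi \cite{ALL13} from the pointwise gradient estimates of \cite{KLL10}.

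For $v\ne0$ there is a satisfactory theory in the autonomous symmetric case. If $B=\sqrt2\,I$, $b=-\D U$ and $v=\D V$, the invariant measure is proportional to $e^{V-U}$, and one can apply the perturbation theorems of Holley and Stroock \cite{HS87} and of Aida and Shigekawa \cite{AS94}. Perturbations by a potential term are treated in \cite{Gro24}. If $v$ depends on time or is not a gradient, there is no formula for $\nu_t$. This case has been studied recently in \cite{MRW24,MW25,HKR25}, by means of the Harnack inequality of Wang \cite{Wan97} or of estimates for Hamilton-Jacobi-Bellman equations. These arguments need a one-sided Lipschitz bound on the whole drift, or bounds on derivatives of the perturbation. To our knowledge, \eqref{LSI} was not known for a general bounded perturbation of the classical Ornstein-Uhlenbeck operator, even in a fixed dimension.

Our main result (Theorem \ref{th:LSI}) is that there are $\eps_0,C>0$, depending only on $\kappa,\mu_0,\mu_1$, such that for $\eps\le\eps_0$ inequality \eqref{LSI} holds with
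\begin{equation}\label{K}
K=\exp\big(C(1+M^2+\eps^2\sigma^2)\big).
\end{equation}
For bounded $v$ the constant is independent of the dimension and of all derivatives of $b$ and $v$. The order $M^2$ of the exponent is optimal. The growth condition is optimal too, apart from the value of $\eps_0$. Indeed, in Theorem \ref{th:counter} we construct a smooth, time periodic perturbation of the one dimensional Ornstein-Uhlenbeck operator which satisfies \eqref{growth} with a large $\eps$, and for which \eqref{LSI} fails for every $K$.

From \eqref{LSI} we deduce, with $c_0=\mu_0^2/K$, that
\[
\|P_{s,t}\varphi\|_{L^{p}(\nu_s)}\le\|\varphi\|_{L^q(\nu_t)},\qquad q>1,\quad p=1+(q-1)e^{2c_0(t-s)},
\]
and that $P_{s,t}\varphi$ approaches the mean value of $\varphi$ at the rate $e^{-c_0(t-s)}$. Since $v$ need not be regular, the result extends to non-Markovian drifts and to semilinear equations in Hilbert spaces (Corollary \ref{cor:Ito}). For instance, Brownian motion with any bounded adapted drift has, at time $1$, a law that satisfies a dimension free logarithmic Sobolev inequality. This contains both the case of Gaussian measures with a log-Lipschitz density and the theorem of Chen, Chewi and Niles-Weed \cite{CCN21} on Gaussian convolutions of measures with bounded support.

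Girsanov's theorem alone does not give \eqref{LSI}. For a set of measure $e^{-\Lambda}$ it determines $\Lambda$ up to an error of order $\sqrt\Lambda$, whereas \eqref{LSI} concerns the time scale $1/\Lambda$, on which errors of order one already matter. We consider instead the diffusion conditioned to reach the set. It solves a stochastic control problem, as in the work of F\"ollmer \cite{Fol85} and Lehec \cite{Leh13}. By postponing a part of the control from one dyadic time interval to the next, we show that the square root of its size drops by at most a multiple of $|v|^{1/2}$ at each scale. The initial size is of order $\sqrt\Lambda\approx|x|$ and there are about $\log\Lambda$ scales, which explains \eqref{growth}. This multiscale argument is the new ingredient. We combine it with couplings of the kind used in \cite{ATW06,DGW04} and with the capacity method of Maz'ya, in a form close to \cite{BR03}.

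\section{Entropy estimates}

In this section we construct the measures $\nu_t$ and we compare them with those of the unperturbed operator.

From now on $C,c$ denote positive constants that depend only on $\kappa,\mu_0,\mu_1$. Up to the end of Section \ref{sec:hyper} we assume $\eps\le\eps_0$, where $\eps_0\le\min\{1,\kappa/4\}$ is a constant of the same kind, to be decreased finitely many times. We set
\[
\Theta=\sigma^2+M^2,\qquad\Gamma=1+M^2+\eps^2\sigma^2,
\]
so that $1\le\Gamma\le2\Theta$ and $\eps^2\Theta\le\Gamma$. The law of a random variable $X$ is $[X]$, the relative entropy is $H(\cdot|\cdot)$, and $W_2$ is the quadratic Wasserstein distance.

The letters $w,w'$ stand for either $0$ or $v$. A superscript $w$ refers to equation \eqref{sde} with $v$ replaced by $w$, and it is omitted when $w=v$. For $w=0$ the equation has a unique global strong solution. By Girsanov's theorem and the Lyapunov function $|x|^2$, for $w=v$ it has a global weak solution, which is unique in law and strong Markov. On bounded intervals the two laws are equivalent. See e.g.\ \cite{SV79}.

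\subsection{Controlled processes.}
A \emph{controlled process} on $[r,t]$ is a continuous adapted process, on some filtered probability space, such that
\[
{\rm d}X_\tau=(b(\tau,X_\tau)+\alpha_\tau)\dd\tau+B(\tau)\dd W_\tau,\qquad \E|X_r|^2+\E\int_r^t|\alpha_\tau|^2\dd\tau<\infty ,
\]
with $\alpha$ progressively measurable. Its \emph{cost} on an interval $J\subset[r,t]$ is
\[
\cC^w_J(X)=\frac12\,\E\int_J\big|B(\tau)^{-1}(\alpha_\tau-w(\tau,X_\tau))\big|^2\dd\tau .
\]
We omit $J$ when it is the whole interval.

Let $Q^w$ be the law of a solution on $[r,t]$, with marginals $\lambda_\tau$ having finite second moments. We use two standard consequences of Girsanov's theorem and of uniqueness in law, see \cite{Fol85,Leo12,Leh13}.

\begin{itemize}
\item[(E1)] Every controlled process satisfies
\[
H([X_t]|\lambda_t)\le H([X_r]|\lambda_r)+\cC^w_{[r,t]}(X).
\]
\item[(E2)] Let $\widetilde Q$ have a bounded density with respect to $Q^w$. Under $\widetilde Q$ the canonical process is a controlled process, and the relative entropy of $\widetilde Q$ with respect to $Q^w$ on $\cF_\tau$ equals $H([X_r]|\lambda_r)+\cC^w_{[r,\tau]}(X)$.
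\end{itemize}

Suppose that in (E2) the density on $\cF_\tau$ is a function of $X_\tau$. By the Markov property the same is true at all earlier times. Hence equality holds in (E1) on every subinterval of $[r,\tau]$.

\begin{lemma}\label{le:mom}
Every controlled process satisfies
\[
\E|X_t|^2\le e^{-\kappa(t-r)}\E|X_r|^2+C(\Theta+\cC^w(X)).
\]
If $t-r\le1$, then $\E\sup_{[r,t]}|X|^2\le C(\E|X_r|^2+\Theta+\cC^w(X))$.
\end{lemma}
\begin{proof}
Since $|w|\le M+\kappa|x|/4$, we have
\[
2\langle b(\tau,x)+\alpha,x\rangle+{\rm Tr}\,BB^*\le-\kappa|x|^2+C(\Theta+|\alpha-w(\tau,x)|^2).
\]
The claims follow from It\^o's formula and the Burkholder inequality.
\end{proof}

Let $X$ have control $\alpha$. Given an initial value $Y_r$ and a second control $\hat\alpha$, we obtain a controlled process $Y$, with the same Brownian motion, by solving an ordinary differential equation for $X-Y$. By \eqref{diss},
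\begin{equation}\label{sync}
\frac{\rm d}{{\rm d}\tau}|X-Y|\le-\kappa|X-Y|+|\alpha-\hat\alpha| .
\end{equation}
We say that $Y$ \emph{catches up} with $X$ on $J=[r',r'']$ if on this interval $\hat\alpha=\alpha+\zeta$, where
\[
\zeta_\tau=\frac{|X_{r'}-Y_{r'}|}{|J|}\,\frac{X_\tau-Y_\tau}{|X_\tau-Y_\tau|}
\]
until the two processes meet, and $\zeta=0$ afterwards. Before they meet, $|X-Y|$ decreases at least with speed $|\zeta|$. Therefore $Y_{r''}=X_{r''}$.

\subsection{Evolution systems of measures.}

\begin{proposition}\label{pr:exist}
There is an evolution system of measures $\nu^w_t$ with $\int|x|^2\dd\nu_t^w\le C\Theta$ for all $t$.
\end{proposition}
\begin{proof}
Let $h=|x-y|\le\min\{1,t-r\}$, and let $X$ be the solution with $X_r=x$. Let $Y$ start from $y$, catch up with $X$ on $[r,r+h]$, and coincide with $X$ afterwards. By (E1) and Lemma \ref{le:mom},
\[
H(\pi^w_{r,t}(x)|\pi^w_{r,t}(y))\le\cC^w(Y)\le Ch(\Theta+|x|^2).
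\]
So $P^w_{r,t}$ maps bounded functions to continuous ones. The second moments of $\pi^w_{-k,t}(0)$ do not exceed $C\Theta$. Along a subsequence of $k\to\infty$ these measures converge weakly for every negative integer $t$, and the limits are consistent. They extend to the required system.
\end{proof}

We fix such systems $\nu_t=\nu^v_t$ and $\nu^0_t$; uniqueness will be proved in Theorem \ref{th:hyper}. By \eqref{sync}, $\nu^0_t$ is the weak limit of $\pi^0_{r,t}(0)$ as $r\to-\infty$.

\begin{lemma}\label{le:W2}
If $\mu$ has a bounded density with respect to $\nu^w_t$ and $H(\mu|\nu_t^w)\le\Lambda$, then
\[
\int|x|^2\dd\mu\le C(\Theta+\Lambda),\qquad W_2(\mu,\nu_t^{w'})^2\le C(\Gamma+\Lambda).
\]
\end{lemma}
\begin{proof}
Let $g$ be the density, and apply (E2) to $g(X_t)Q^w$ on $[r,t]$. We get a controlled process with $[X_t]=\mu$, $\cC^w(X)\le\Lambda$ and $\E|X_r|^2\le C\|g\|_\infty\Theta$. Lemma \ref{le:mom} gives the first estimate as $r\to-\infty$.

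Now take $[Y_r]=\nu_r^0$ and $\hat\alpha=0$, so that $[Y_t]=\nu^0_t$. By \eqref{sync},
\[
\E|X_t-Y_t|^2\le2e^{-2\kappa(t-r)}\E|X_r-Y_r|^2+C\int_r^te^{-\kappa(t-\tau)}\E|\alpha_\tau|^2\dd\tau .
\]
We use $|\alpha|^2\le C(|\alpha-w|^2+M^2+\eps^2|X|^2)$ and Lemma \ref{le:mom}, and we let $r\to-\infty$. This gives the second estimate for $w'=0$. In particular $W_2(\nu_t,\nu^0_t)^2\le C\Gamma$, and the case $w'=v$ follows from the triangle inequality.
\end{proof}

The next lemma shows that a fixed fraction of the entropy at time $T$ has to be paid in a bounded interval before $T$.

\begin{lemma}\label{le:long}
There is $S=S(\kappa,\mu_0,\mu_1)\ge1$ with the following property. Let $X$ be a controlled process on $[T-S,T]$ such that $[X_{T-S}]$ has a bounded density with respect to $\nu^w_{T-S}$, and let $H([X_{T-S}]|\nu^w_{T-S})+\cC^w(X)\le\Lambda$. Then
\[
H([X_T]|\nu^{w'}_T)\le\tfrac32\,\cC^w(X)+\tfrac14\Lambda+C\Gamma .
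\]
\end{lemma}
\begin{proof}
Enlarging the probability space, choose $Y_{T-S}$ with law $\nu^{w'}_{T-S}$, optimally coupled with $X_{T-S}$. Let $Y$ have control $\alpha$ on $[T-S,T-1]$ and catch up with $X$ on $[T-1,T]$. By Lemmas \ref{le:mom} and \ref{le:W2} and by \eqref{sync}, with constants independent of $S$,
\[
\E|X_\tau|^2+\E|Y_\tau|^2\le C(\Theta+\Lambda),\qquad\E\int_{T-1}^T|\zeta|^2\dd\tau\le Ce^{-2\kappa S}(\Gamma+\Lambda).
\]
Hence $\E|v(\tau,X_\tau)|^2+\E|v(\tau,Y_\tau)|^2\le C(\Gamma+\eps^2\Lambda)$. Since $Y_T=X_T$, (E1) yields
\[
H([X_T]|\nu_T^{w'})\le\cC^{w'}(Y)\le\tfrac32\,\cC^w(X)+C(e^{-2\kappa S}+S\eps^2)\Lambda+CS\Gamma .
\]
It remains to choose first $S$ large and then $\eps_0$ small.
\end{proof}

\subsection{A weak Poincar\'e inequality.}
We first recall that $\lambda=\pi^0_{t,T}(x)$ satisfies
\begin{equation}\label{cheeger}
\int\Big|\varphi-\int\varphi\dd\lambda\Big|\dd\lambda\le C\min\{1,T-t\}^{1/2}\int|\D\varphi|\dd\lambda,\qquad\varphi\in C^1_b(\R^n).
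\end{equation}
Indeed, for $w=0$ the variable $X_T$ is a continuous function of the path $\int_t^\cdot B\dd W$. Truncate an orthonormal expansion of $W$ after $k$ terms. By \eqref{sync}, the resulting approximation of $X_T$ is a function of $k$ independent standard Gaussian variables with Lipschitz constant at most $C\min\{1,T-t\}^{1/2}$. Now use the Gaussian inequality $\E|F-\E F|\le\sqrt{\pi/2}\;\E|\D F|$ of \cite{Pis86}, and let $k\to\infty$. Letting $t\to-\infty$ we get \eqref{cheeger} also for $\lambda=\nu^0_T$, with constant $C$.

\begin{proposition}\label{pr:weak}
Let $\varphi\in C^1_b(\R^n)$ with $0\le\varphi\le1$.
\begin{itemize}
\item[(i)] If $\nu_T(\varphi=0)\ge1/2$, then $\int|\D\varphi|^2\dd\nu_T\ge e^{-C\Gamma}\nu_T(\varphi=1)^4$.
\item[(ii)] Let $0<T-t\le1$ and $\lambda=\pi_{t,T}(x)$. If $\lambda(\varphi=0)\ge1/2$, then
\[
\int|\D\varphi|^2\dd\lambda\ge\frac{e^{-C\Gamma-C\eps^2(T-t)|x|^2}}{T-t}\,\lambda(\varphi=1)^4 .
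\]
\end{itemize}
\end{proposition}
\begin{proof}
In case (i) set $\lambda^w=\nu^w_T$ and $L=C\Gamma$. In case (ii) set $\lambda^w=\pi^w_{t,T}(x)$ and $L=C\Gamma+C\eps^2(T-t)|x|^2$. We claim that
\begin{equation}\label{comp}
H(\mu|\lambda^{w'})\le2H(\mu|\lambda^w)+L
\end{equation}
for every probability measure $\mu=g\lambda^w$ with $g$ bounded. Let $X$ be given by (E2) for the density $g(X_T)$. In case (i) we work on $[T-S,T]$, and \eqref{comp} follows from Lemma \ref{le:long}. In case (ii) we have $\cC^w(X)=H(\mu|\lambda^w)$. By (E1) and Lemma \ref{le:mom},
\begin{align*}
H(\mu|\lambda^{w'})\le\cC^{w'}(X)&\le\tfrac32\,\cC^w(X)+C\,\E\int_t^T|v(\tau,X_\tau)|^2\dd\tau\\
&\le(\tfrac32+C\eps^2)\,\cC^w(X)+L ,
\end{align*}
which gives \eqref{comp} if $\eps_0$ is small.

Taking $g=1$ we see that $\lambda^w$ has a density $h$ with respect to $\lambda^{w'}$. So \eqref{comp} reads $\int\log h\dd\mu-H(\mu|\lambda^w)\le L$. We choose $g$ proportional to $\min\{h,k\}$ and let $k\to\infty$, obtaining $\int h^2\dd\lambda^{w'}=\int h\dd\lambda^w\le e^L$. Therefore
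\begin{equation}\label{CS}
\Big(\int\psi\dd\lambda^w\Big)^2\le e^L\int\psi^2\dd\lambda^{w'},\qquad\psi\ge0 .
\end{equation}
Let $\eta=\lambda^v(\varphi=1)$. By \eqref{CS} for indicator functions, both $\{\varphi=0\}$ and $\{\varphi=1\}$ have $\lambda^0$-measure at least $e^{-L}\eta^2/4$. This number is then a lower bound for the left hand side of \eqref{cheeger} with $\lambda=\lambda^0$. We estimate the right hand side by \eqref{CS} with $\psi=|\D\varphi|$, and we take squares.
\end{proof}

\section{Logarithmic Sobolev inequalities}

Proposition \ref{pr:weak}(i) is of no use for very small sets. For a set of measure $e^{-\Lambda}$ we shall apply part (ii) with $T-t$ of order $1/\Lambda$. To this end we have to know that, at such a short time before $T$, most paths that end in the set are still unlikely to do so. In this section $w=v$.

\subsection{Postponing the control.}
For a controlled process $X$ we define the \emph{momentum} $p_\tau=(B(\tau)B^*(\tau))^{-1}\alpha_\tau$ and its mean size on an interval,
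\[
j(I)=\Big(\frac1{|I|}\,\E\int_I|p_\tau|^2\dd\tau\Big)^{1/2}.
\]

\begin{lemma}\label{le:post}
Let $I=[r,r']$, $I'=[r',r'']$ with $|I'|\le|I|\le2|I'|$. Let $X$ be a controlled process on $I\cup I'$ such that $j':=j(I')\le j:=j(I)$, and let $0<\eta\le1$. There is a controlled process $Y$ with
\[
Y_r=X_r,\qquad Y_{r''}=X_{r''},\qquad|X-Y|\le\int_I|p_\tau|\dd\tau ,
\]
and with the following property. If $\E|v(\tau,X_\tau)|^2\le m^2$ and $\E|v(\tau,Y_\tau)|^2\le m^2$ on $I\cup I'$, then
\begin{equation}\label{post}
\cC(Y)-\cC(X)\le|I|\,\big(-\eta j(j-j')+C(\eta^2j^2+mj+m^2)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $Y_r=X_r$, let $\hat\alpha=\alpha-\eta p$ on $I$, and let $Y$ catch up with $X$ on $I'$. By \eqref{sync}, $|X-Y|\le\eta\int_I|p|$. Hence on $I'$ we have $(\E|\zeta_\tau|^2)^{1/2}\le\eta j|I|/|I'|$. For every vector $z$,
\[
\tfrac12|B^{-1}(\alpha+z)|^2-\tfrac12|B^{-1}\alpha|^2=\langle p,z\rangle+\tfrac12|B^{-1}z|^2 .
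\]
We take $z=-\eta p$ on $I$ and $z=\zeta$ on $I'$. By the Cauchy-Schwarz inequality,
\[
\tfrac12\,\E\int_r^{r''}\big(|B^{-1}\hat\alpha|^2-|B^{-1}\alpha|^2\big)\dd\tau\le-\eta|I|j^2+\eta|I|jj'+C\eta^2|I|j^2 .
\]
Both $\E\int|\alpha|^2$ and $\E\int|\hat\alpha|^2$ are at most $C|I|j^2$. So each of the two costs differs from its value for $v=0$ by at most $C|I|(mj+m^2)$, and \eqref{post} follows.
\end{proof}

We fix $\delta=1/128$ and $\ell=\log(1/\delta)$.

\begin{proposition}\label{pr:small}
There are $K_0,K_1$, depending only on $\kappa,\mu_0,\mu_1$, with the following property. If $A$ is a Borel set with $\nu_T(A)=e^{-\Lambda}$ and $K_1\Gamma\le\Lambda<\infty$, then for some $0<s\le\min\{1,2K_0\Gamma/\Lambda\}$
\begin{equation}\label{small}
\nu_{T-s}\big(P_{T-s,T}\one_A\ge\delta\big)\le\delta\,\nu_T(A).
\end{equation}
\end{proposition}
\begin{proof}
The numbers $K_0\ge S$ and $K_1\ge4K_0$ will be chosen at the end, and the constants $C$ do not depend on them. Set $\rho=\Lambda/\Gamma$, and choose the integer $N$ so that $s=2^{-N}S$ satisfies $K_0/\rho\le s<2K_0/\rho$. Then $s<1/2$ and $1\le N\le\log_2\rho$. Set
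\[
t_k=T-2^{-k}S\quad(0\le k\le N),\qquad I_k=[t_k,t_{k+1}]\quad(k<N),\qquad I_N=[t_N,T].
\]
The ratio $|I_k|/|I_{k+1}|$ is $1$ or $2$, and $|I_{N-1}|=|I_N|=s$. Let $A'=\{P_{t_N,T}\one_A\ge\delta\}$, and assume by contradiction that $\nu_{t_N}(A')>\delta e^{-\Lambda}$.

\vspace{2mm}
\noindent{\em Step 1: an almost optimal process.}
Let $Q$ be the law on $[T-S,T]$ of the solution with marginals $\nu_\tau$. Let $X$ be the controlled process given by (E2) for the bounded density
\[
\frac{\one_{A'}(X_{t_N})}{\nu_{t_N}(A')}\cdot\frac{\one_A(X_T)}{P_{t_N,T}\one_A(X_{t_N})} .
\]
Set $h(\tau)=H([X_\tau]|\nu_\tau)$. The density on $\cF_{t_N}$ is the first factor, and the second factor is at most $1/\delta$ on the support of the first. Hence
\begin{equation}\label{budget}
h(t_k)+\cC_{[t_k,t_N]}(X)=h(t_N)\le\Lambda+\ell\quad(k\le N),\qquad\cC_{I_N}(X)\le\ell .
\end{equation}
Since $X_T\in A$, we also have $h(T)\ge\Lambda$. Let $Y$ be a controlled process on $I_k\cup I_{k+1}$ that coincides with $X$ at both endpoints. Applying (E1) to $Y$ and using \eqref{budget}, we obtain on this interval
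\begin{equation}\label{opt}
\cC(Y)-\cC(X)\ge
\begin{cases}0,&k\le N-2,\\ -2\ell,&k=N-1.\end{cases}
\end{equation}

\vspace{2mm}
\noindent{\em Step 2: the size of $v$.}
By \eqref{budget} and Lemmas \ref{le:mom} and \ref{le:W2}, $\E|X_\tau|^2\le C(\Theta+\Lambda)$ on $[T-S,T]$. Consequently $\E\int_{T-S}^T|p|^2\le C(\Theta+\Lambda)$. So the processes $Y$ of Lemma \ref{le:post} satisfy $\E|Y_\tau|^2\le C(\Theta+\Lambda)$ as well. Distinguishing the cases $|z|\le\Lambda^{1/4}$ and $|z|>\Lambda^{1/4}$, we get
\[
\frac{|z|^2}{\log^4(e+|z|)}\le\sqrt\Lambda+\frac{C|z|^2}{\log^4\Lambda}.
\]
By \eqref{growth}, estimate \eqref{post} holds for all pairs $I_k,I_{k+1}$ and all $\eta$ with the same number
\begin{equation}\label{m}
m^2=C\Big(\Gamma+\frac{\eps^2\Lambda}{\log^4\Lambda}\Big).
\end{equation}

\vspace{2mm}
\noindent{\em Step 3: from one scale to the next.}
Write $j_k=j(I_k)$. By \eqref{budget}, $j_N\le C(m+s^{-1/2})$. The same bound holds for $j_{N-1}$. This is clear if $j_{N-1}\le2j_N$. Otherwise \eqref{post} and \eqref{opt} give
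\[
\tfrac12\eta j_{N-1}^2\le C(\eta^2j_{N-1}^2+mj_{N-1}+m^2)+2\ell/s,
\]
and it suffices to take for $\eta$ a small constant.

For $k\le N-2$ we claim that
\begin{equation}\label{chain}
\sqrt{j_k}\le\sqrt{j_{k+1}}+C\sqrt m .
\end{equation}
We may assume that $j_k>j_{k+1}$ and $j_k>m$. Then \eqref{post} and \eqref{opt}, with $\eta=\sqrt{m/j_k}$, give $j_k-j_{k+1}\le C\sqrt{mj_k}$, and \eqref{chain} follows.

Summing \eqref{chain}, we obtain $j_k\le C(N^2m+s^{-1/2})$ for all $k\le N$. Therefore
\[
\cC_{[T-S,T]}(X)\le C(N^4m^2+1/s).
\]

\vspace{2mm}
\noindent{\em Step 4: conclusion.}
By \eqref{budget} we may apply Lemma \ref{le:long}, with $\Lambda+2\ell$ in place of $\Lambda$. Since $h(T)\ge\Lambda$, it gives
\[
\Lambda\le C(N^4m^2+1/s+\Gamma).
\]
We divide by $\Lambda$ and use \eqref{m}, $N\le\log_2\rho\le\log_2\Lambda$ and $s\Lambda\ge K_0$. The result is
\[
1\le C\Big(\frac{\log^4\rho}{\rho}+\eps^2+\frac1{K_0}\Big).
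\]
As $\rho\ge K_1$, this is false if $K_0$ and $K_1$ are large and $\eps_0$ is small.
\end{proof}

\subsection{Capacity estimates and the main theorem.}
Set $\Phi(a)=a\log(e/a)$ and $\Phi(0)=0$. This function is increasing in $[0,1]$.

\begin{proposition}\label{pr:cap}
Let $\varphi\in C^1_b(\R^n)$ with $0\le\varphi\le1$, and let $a=\nu_T(\varphi>0)$. If $a\le1/2$ and $\nu_T(\varphi=1)\ge a/32$, then
\[
\int|\D\varphi|^2\dd\nu_T\ge e^{-C\Gamma}\Phi(a).
\]
\end{proposition}
\begin{proof}
We may assume that $a=e^{-\Lambda}>0$. If $\Lambda<K_1\Gamma$, the claim follows from Proposition \ref{pr:weak}(i). Otherwise, let $s$ be given by Proposition \ref{pr:small} for $A=\{\varphi>0\}$, and let $Q$ be the law on $[T-s,T]$ of the solution with marginals $\nu_\tau$.

Consider the martingale $Z_\tau=Q(X_T\in A\,|\,\cF_\tau)$. It is continuous, because $Q$ is equivalent to a law under which the filtration is generated by the initial point and a Brownian motion. Let $\vartheta$ be the first time at which $Z\ge\delta$. On $\{X_T\in A\}$ we have $\vartheta<T$, and by Doob's inequality $Q(\vartheta<T)\le a/\delta$.

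The conditional law $Q(\cdot\,|\,X_T\in A)$ has relative entropy $\Lambda$ with respect to $Q$. By (E2) and Lemmas \ref{le:mom} and \ref{le:W2}, under this law the mean of $\sup|X|^2$ is at most $C(\Theta+\Lambda)$. So there is $R$ with $R^2\le C(\Theta+\Lambda)$ such that
\[
Q(X_T\in A,\ \sup|X|>R)\le\delta a .
\]
Define
\[
G=\{Z_{T-s}<\delta,\ \vartheta<T,\ |X_\vartheta|\le R\}\in\cF_\vartheta .
\]
Then $Q(G)\le a/\delta$, and by \eqref{small}
\[
Q(G\cap\{\varphi(X_T)=1\})\ge a/32-2\delta a=a/64 .
\]

On $G$, the conditional law of $X_T$ given $\cF_\vartheta$ is $\lambda=\pi_{\vartheta,T}(X_\vartheta)$, and $\lambda(A)=Z_\vartheta=\delta$. Thus Proposition \ref{pr:weak}(ii) applies. Moreover $T-\vartheta\le s$ and
\[
\eps^2(T-\vartheta)|X_\vartheta|^2\le C(\eps^2\Theta+s\Lambda)\le C\Gamma .
\]
By H\"older's inequality,
\[
\int|\D\varphi|^2\dd\nu_T\ge\frac{e^{-C\Gamma}}{s}\,\E\big[\one_G\,\lambda(\varphi=1)^4\big]\ge\frac{e^{-C\Gamma}}{s}\,\frac{(a/64)^4}{(a/\delta)^3}.
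\]
Since $1/s\ge\Lambda/(2K_0\Gamma)$, the claim follows.
\end{proof}

\begin{theorem}\label{th:LSI}
There are $\eps_0,C>0$, depending only on $\kappa,\mu_0,\mu_1$, such that for every Borel field $v$ satisfying \eqref{growth} with $\eps\le\eps_0$, the measures $\nu_t$ satisfy the logarithmic Sobolev inequality \eqref{LSI} with the constant \eqref{K}.
\end{theorem}
\begin{proof}
Fix $t$, write $\nu=\nu_t$, and let $\varphi\in C^1_b(\R^n)$ have median $z$. By the lemma of Rothaus (\cite{Rot85}, see also \cite[Lemma 5.1.4]{BGL14}),
\[
\Ent_\nu(\varphi^2)\le\Ent_\nu((\varphi-z)^2)+2\int(\varphi-z)^2\dd\nu .
\]
Since $\Ent_\nu$ is subadditive, it is enough to estimate $\Ent_\nu(g^2)$ and $\int g^2\dd\nu$ when $g$ is the positive or the negative part of $\varphi-z$.

For $k\in\Z$ let $a_k=\nu(g>2^k)\le1/2$, and set $\Sigma=\sum_k4^k\Phi(a_k)$. This sum is finite because $g$ is bounded. Clearly $\int g^2\dd\nu\le4\Sigma$. On $\{2^k<g\le2^{k+1}\}$ we have $g^2/\int g^2\dd\nu\le4/a_k$, whence
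\[
\Ent_\nu(g^2)\le\sum_k4^{k+1}a_k\log(4/a_k)\le8\Sigma .
\]

Let $\chi\in C^1(\R)$ vanish exactly on $(-\infty,1]$, with $\chi=1$ on $[2,\infty)$ and $0\le\chi'\le2$. If $a_{k+1}\ge a_k/32$, we apply Proposition \ref{pr:cap} to $\chi(2^{-k}g)$. If $a_{k+1}<a_k/32$, then
\[
\Phi(a_{k+1})\le\frac{1+\log32}{32}\,\Phi(a_k)\le\frac17\,\Phi(a_k).
\]
In both cases,
\[
4^{k+1}\Phi(a_{k+1})\le\frac47\,4^k\Phi(a_k)+16e^{C\Gamma}\int_{\{2^k<g<2^{k+1}\}}|\D\varphi|^2\dd\nu .
\]
Summing over $k$ gives $\Sigma\le e^{C\Gamma}\int|\D\varphi|^2\dd\nu$, and the theorem is proved.
\end{proof}

\begin{remark}\label{rem:OU}
Let $b(t,x)=A(t)x+f(t)$ with $A,f$ bounded and continuous. As in \cite{GL09}, assume only that the evolution operator $U$ of $A(\cdot)$ is exponentially stable. The matrices $V(t)=\int_t^\infty U^*(r,t)U(r,t)\dd r$ are bounded and uniformly positive, and $V'+A^*V+VA=-I$. In the variables $y=V(t)^{1/2}x$ the operator therefore satisfies \eqref{diss}. So Theorem \ref{th:LSI} and its consequences hold for these $b$. The constants $\eps_0,C$ then depend also on $\sup\|A(t)\|$ and on the decay estimate for $U$.
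\end{remark}

\begin{remark}
The theorem covers every $L$-Lipschitz drift $F(x)$ such that $\langle F(x)-F(y),x-y\rangle\le-\kappa|x-y|^2$ holds for $|x-y|\ge R$. Indeed, with $h=\kappa/L^2$, the map $x+hF(x)$ is $(1-h\kappa/2)$-Lipschitz on a maximal $R$-separated set. By Kirszbraun's theorem it extends from this set to a map $x+hb(x)$ with the same Lipschitz constant. Then $b$ satisfies \eqref{diss} with $\kappa/2$, and $|F-b|\le3L^2R/\kappa$.
\end{remark}

\section{Hypercontractivity and asymptotic behavior}\label{sec:hyper}

Once \eqref{LSI} is available we can use the method of Gross \cite{Gro75}, which was adapted to time depending measures in \cite{GL09,ALL13}. The derivative of $\nu_s$ is handled here by It\^o's formula.

\begin{theorem}\label{th:hyper}
Under the assumptions of Theorem \ref{th:LSI}, let $c_0=\mu_0^2/K$ and $s<t$.
\begin{itemize}
\item[(i)] If $q>1$ and $p=1+(q-1)e^{2c_0(t-s)}$, then $P_{s,t}$ is a contraction from $L^q(\nu_t)$ to $L^p(\nu_s)$.
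\item[(ii)] For $\varphi\in L^2(\nu_t)$,
\[
\Big\|P_{s,t}\varphi-\int\varphi\dd\nu_t\Big\|_{L^2(\nu_s)}\le e^{-c_0(t-s)}\|\varphi\|_{L^2(\nu_t)} .
\]
\item[(iii)] If $t-s\ge1$, then $H(\pi_{s,t}(x)|\nu_t)\le Ce^{-2c_0(t-s-1)}(\Theta+|x|^2)$. In particular, $(\nu_t)$ is the only tight evolution system of measures.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\varphi\in C_b(\R^n)$ have positive infimum, and set $u(s,\cdot)=P_{s,t}\varphi$. The drift is locally bounded and $B$ does not depend on $x$. So $u$ belongs to $W^{1,2}_{r,{\rm loc}}((-\infty,t)\times\R^n)$ for every finite $r$, it solves \eqref{cauchy} almost everywhere, and the It\^o-Krylov formula applies to it \cite{Kry80,SV79}. Along the solution with marginals $\nu_s$, the process $u(s,X_s)$ is a bounded martingale with quadratic variation $\int|B^*\D u|^2\dd s$.

Let $p=p(s)$ be as in (i), so that $p'=-2c_0(p-1)$. By It\^o's formula, $\beta(s)=\|u(s,\cdot)\|_{L^{p(s)}(\nu_s)}$ is absolutely continuous and
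\[
\beta^{p-1}\beta'=\frac{p'}{p^2}\,\Ent_{\nu_s}(u^p)+\frac{p-1}2\int u^{p-2}|B^*\D u|^2\dd\nu_s .
\]
By truncation, \eqref{LSI} holds for all bounded $C^1$ functions, hence for $u(s,\cdot)^{p/2}$ at almost every $s$. This gives $\beta'\ge0$. So $\beta(s)\le\beta(t)$, and (i) follows by positivity and density.

Inequality \eqref{LSI} implies the Poincar\'e inequality with constant $K/2$. Therefore
\[
\frac{\rm d}{{\rm d}s}{\rm Var}_{\nu_s}(u)=\int|B^*\D u|^2\dd\nu_s\ge2c_0{\rm Var}_{\nu_s}(u),
\]
which proves (ii).

By (i) and Jensen's inequality, for bounded $\psi$ we have
\[
\int e^{(p/q)P_{s,t}\psi}\dd\nu_s\le\Big(\int e^\psi\dd\nu_t\Big)^{p/q}.
\]
We use the variational formula for the entropy and let $q\to\infty$. It follows that the evolution from time $s$ to time $t$ contracts the relative entropy with respect to $\nu$ by the factor $e^{-2c_0(t-s)}$. Now let $X$ be the solution with $X_s=x$, and let $Y$, with $[Y_s]=\nu_s$, catch up with $X$ on $[s,s+1]$. By (E1),
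\[
H(\pi_{s,s+1}(x)|\nu_{s+1})\le\cC(Y)\le C(\Theta+|x|^2),
\]
and the estimate in (iii) follows. It shows that $\pi_{s,t}(x)\to\nu_t$ in total variation as $s\to-\infty$, locally uniformly in $x$. This implies uniqueness among tight systems.
\end{proof}

Conditioning a drift on the present position destroys its regularity but preserves its bound. This observation, due to Gy\"ongy \cite{Gyo86}, gives two further consequences.

\begin{corollary}\label{cor:Ito}
\begin{itemize}
\item[(i)] Let $W$ be a Brownian motion in $\R^n$ and let $\theta$ be progressively measurable, with $|\theta|\le M$. The law of $W_1+\int_0^1\theta_\tau\dd\tau$ satisfies the logarithmic Sobolev inequality with constant $e^{C(1+M^2)}$, where $C$ is universal.
\item[(ii)] Let $A\le-\kappa I$ be a self-adjoint operator in a separable Hilbert space $E$, with an orthonormal basis of eigenvectors. Let $F:\R\times E\to E$ be Borel, with $|F|\le M$. Let $(X_t)_{t\in\R}$ be a weak solution of
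\[
{\rm d}X_t=(AX_t+F(t,X_t))\dd t+{\rm d}W_t ,
\]
with $W$ cylindrical and $\sup_t\E|X_t|^2<\infty$. Then $\nu_t=[X_t]$ satisfies \eqref{LSI}, with $K=e^{C(1+M^2)}$ and $C=C(\kappa)$, for all $C^1_b$ functions of finitely many coordinates.
\end{itemize}
\end{corollary}
\begin{proof}
Let $b$ be linear in $x$, and let $X$ be a controlled process in $\R^n$, defined for all times, with $|\alpha|\le M$ and bounded second moments. Set $v(t,x)=\E[\alpha_t\,|\,X_t=x]$, so that $|v|\le M$. By It\^o's formula the laws $[X_t]$ solve the Fokker-Planck equation of $\cL(t)$. By the superposition principle \cite{Tre16} and uniqueness in law for \eqref{sde}, they form an evolution system of measures. It is tight, so $[X_t]=\nu_t$ and Theorem \ref{th:LSI} applies with $\eps=0$.

For (i) we take $X_t=e^{-t}\big(W_{e^{2t}}+\int_0^{\min\{e^{2t},1\}}\theta_\tau\dd\tau\big)$. Then $b(x)=-x$, $B=\sqrt2\,I$ and $|\alpha|\le2M$, and we consider the time $t=0$. For (ii) we project on the first $n$ eigenvectors.
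\end{proof}

In (i), a drift that is constant in time and independent of $W$ gives the convolutions studied in \cite{CCN21}. A measure with density $e^V$ with respect to the standard Gaussian measure, where $|\D V|\le M$, is obtained from its F\"ollmer drift \cite{Leh13}, which is bounded by $M$.

\section{Optimality}

In this section $n=1$ and
\begin{equation}\label{OU1}
\cL(t)\varphi=\varphi''+(v(t,x)-x)\varphi' .
\end{equation}
For $v=M\,{\rm sign}\,x$ the invariant density is proportional to $e^{-(|x|-M)^2/2}$. Testing the Poincar\'e inequality with a smooth odd function that equals $1$ for $x\ge1$, we get $K\ge ce^{(M-1)^2/2}$ for $M\ge2$. So the order $M^2$ in \eqref{K} cannot be improved.

Next we show that the loss in \eqref{chain} can really occur at each scale.

\begin{theorem}\label{th:counter}
There is a smooth function $v(t,x)$, $1$-periodic in $t$ and satisfying \eqref{growth} for some finite $M$ and $\eps$, such that the operators \eqref{OU1} have a tight periodic evolution system of measures $(\nu_t)$ for which $\nu_0$ satisfies no logarithmic Sobolev inequality.
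\end{theorem}
\begin{proof}
We prescribe the measures and then compute $v$. Let $\nu_t(x,\infty)=e^{-\Psi(t,x)}$, with $\Psi$ smooth and $\Psi_x>0$. The Fokker-Planck equation holds if
\begin{equation}\label{vPsi}
v=x-\Psi_x+\frac{\Psi_{xx}-\Psi_t}{\Psi_x}.
\end{equation}
When $v$ grows at most linearly, the measures then form an evolution system, as in the proof of Corollary \ref{cor:Ito}. The standard Gaussian measure corresponds to $v=0$ and to a function $\Psi^0(x)$ such that, for $x\ge1$,
\[
\Psi^0\ge x^2/2,\qquad x\le\Psi^0_x\le x+1/x,\qquad0\le\Psi^0_{xx}\le2 .
\]
For every large integer $N$ we set $R=256^N$ and $y=x-R$. We modify $\Psi^0$ in the rectangle $|t|\le1/4$, $|y|\le1$, and we extend the result periodically in $t$. These rectangles are disjoint.

\vspace{2mm}
\noindent{\em Step 1: definition of $\Psi$.}
Let $k_0$ be a large integer, independent of $N$. For $k_0\le k\le N$ set
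\begin{gather*}
\eta_k=\frac{Rk}{N^2},\qquad p_k=k\eta_k,\qquad c_k=2p_k-R,\qquad\tau_k=\frac{16^{k-N}}{4R},\\
\psi_k(t,y)=\Psi^0(R)+p_ky+p_k(R-p_k)t .
\end{gather*}
Note that $p_N=R$, that $d_k:=p_k-p_{k-1}\le2\eta_k$, and that
\begin{equation}\label{scales}
\eta_k^2\tau_k\ge\frac{\sqrt R}{4N^4}\to\infty\qquad\text{as }N\to\infty .
\end{equation}
Fix a smooth $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For $k_0<k\le N$ let
\[
\chi_k=\chi\Big(\frac t{\tau_k}\Big)\,\chi\Big(\frac{y-c_kt}{\eta_k\tau_k}\Big),\qquad D_k=\{|t|\le\tau_k,\ |y-c_kt|\le\eta_k\tau_k\},
\]
and let $D_{k_0}=\varnothing$. On $D_{k-1}$ we have $|y-c_kt|\le5\eta_k\tau_k/16$, so $\chi_k=1$ there. Similarly, $\chi(4t)\chi(y)=1$ on $D_N$. We define
\[
\Psi=\Psi^0+\chi(4t)\chi(y)(\psi_N-\Psi^0)+\sum_{k=k_0+1}^N\chi_k\,(\psi_{k-1}-\psi_k).
\]

\vspace{2mm}
\noindent{\em Step 2: the size of $v$.}
For $|y|\le1$, the function $\psi_N-\Psi^0$ and its first two derivatives are bounded independently of $N$. So in the part of the rectangle outside $D_N$ we have $\Psi_x=R+O(1)$, $\Psi_t=O(1)$ and $\Psi_{xx}=O(1)$. By \eqref{vPsi}, $v=O(1)$ there.

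On $D_k\setminus D_{k-1}$ we have $\Psi=\psi_k+g$, where
\[
g=\chi_k\,(\psi_{k-1}-\psi_k)=-\chi_k\,\big(d_k(y-c_kt)+d_k^2t\big).
\]
Differentiating in the coordinates $t$ and $y-c_kt$, and using \eqref{scales}, we find
\[
|g_x|\le C\eta_k,\qquad|g_t+c_kg_x|\le C\eta_k^2,\qquad|g_{xx}|\le C/\tau_k\le C\eta_k^2 .
\]
Choose $k_0\ge2C$. Then $\Psi_x\ge p_k/2>0$, and \eqref{vPsi} becomes
\[
v=y-\frac{g_t+c_kg_x+g_x^2-g_{xx}}{\Psi_x}.
\]
Hence $|v|\le1+C\eta_k^2/p_k=1+CR/N^2$. Since $N$ is a fixed multiple of $\log R$, this proves \eqref{growth}. The measures $\nu_t$ are tight, because $\Psi$ is increasing in $x$ and equals $\Psi^0$ outside the rectangles.

\vspace{2mm}
\noindent{\em Step 3: failure of the inequality.}
Let $p=p_{k_0}=Rk_0^2/N^2$. For $t=0$ and $|y|\le\eta_{k_0+1}\tau_{k_0+1}/2$ we have $\Psi=\Psi^0(R)+py$. By \eqref{scales}, this interval contains $0\le y\le1/p$ when $N$ is large. On the latter the density of $\nu_0$ is proportional to $e^{-py}$. Take $\varphi(x)=\chi(2py-1)$, which is supported there. Then
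\[
\int|\varphi'|^2\dd\nu_0\le Cp^2\int\varphi^2\dd\nu_0 ,
\]
while by Jensen's inequality
\[
\Ent_{\nu_0}(\varphi^2)\ge\log\frac1{\nu_0(R,\infty)}\int\varphi^2\dd\nu_0\ge\frac{R^2}2\int\varphi^2\dd\nu_0 .
\]
So \eqref{LSI} would require $K\ge cR^2/p^2=cN^4/k_0^4$ for all large $N$, which is impossible.
\end{proof}

\begin{remark}
For the operators \eqref{OU1}, Theorems \ref{th:LSI} and \ref{th:counter} show that there is a positive and finite critical value of $\eps$ in \eqref{growth}. We do not know this value. The counterexample uses the time dependence of $v$, and we do not know whether the threshold is the same for autonomous fields in dimension $n\ge2$.
\end{remark}

\end{document}
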